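\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Op}{Op}
\newcommand{\oX}{\overline{X}}
\newcommand{\oDelta}{\overline{\Delta}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

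\begin{document}

\title{Energy inequalities for weighted GJMS operators of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conformally invariant energy inequality for the weighted GJMS operator associated to each order $2\gamma>0$ for which that operator exists. No Einstein condition is imposed, and in the unweighted case every compact manifold with boundary is allowed. On Poincar\'e--Einstein manifolds we obtain sharp inequalities for the fractional GJMS operators in the whole range $0<\gamma\le n/2$, integers included, and determine which spectra permit them. For odd $\gamma$ no spectral assumption is needed. The main step is the construction of conformally covariant boundary operators with a symmetric Dirichlet form.
\end{abstract}
\maketitle

\section{Introduction}

The fractional GJMS operators $P_{2\gamma}$ on the conformal infinity of a Poincar\'e--Einstein manifold~\cite{GZ} are Dirichlet-to-Neumann operators for weighted GJMS operators in the interior~\cite{CS,CC,CG}. For $\gamma\in(0,1)\cup(1,2)$, Case~\cite{Case17} turned this into a Dirichlet principle. He attached conformally covariant boundary operators to the weighted conformal Laplacian and the weighted Paneitz operator, and showed under a spectral condition that the resulting energy of a function dominates the fractional energies of its traces.

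Flynn, Lu and Yang~\cite{FLY} extended this to $\gamma\in(0,n/2)\setminus\bN$ on Poincar\'e--Einstein manifolds, following work of Case~\cite{Case20} on the half space. Their argument rests on the factorization of the interior operator at an Einstein metric. Case~\cite{Case20} stated the expectation that boundary operators exist for all weighted GJMS operators without this assumption. In the unweighted case they are known in order four~\cite{Case18}, and in order six under conditions on the boundary~\cite{CL}. The general tractor construction of Branson and Gover~\cite{BG} gives a symmetric Dirichlet form but misses the critical dimension. That of Gover and Peterson~\cite{GP} works in every admissible dimension and gives self-adjoint boundary problems and Dirichlet-to-Neumann operators, but the symmetry of its Dirichlet form was left open; see~\cite[Section~1]{CL}.

In this article we remove both the Einstein assumption and the restriction $\gamma\notin\bN$. Given $\gamma>0$, set $k=\lfloor\gamma\rfloor+1$, $m=2k-1-2\gamma$, and
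\begin{gather*}
p(\lambda)=\prod_{j=0}^{k-1}\Bigl(\lambda-\frac{n^2}{4}+(\gamma-2j)^2\Bigr),\qquad
\mJ=\{|\gamma-2j|:0\le j<k\}\setminus\{0\}.
\end{gather*}
For $\mu=|\gamma-2j|\in\mJ$ set $\lambda_\mu=\frac{n^2}{4}-\mu^2$ and
\[ c_\mu=2^{2k-1-2\mu}\,\frac{j!\,(k-1-j)!\,\Gamma(\gamma-j+1)\Gamma(j+k-\gamma)}{\Gamma(\mu)\Gamma(\mu+1)}>0 . \]
Let $L=L_{2k,\phi}^m$ be the weighted GJMS operator of order $2k$. We assume throughout that $n\ge2$ and $\gamma-n/2\notin\bN=\{1,2,\dots\}$. In the excluded cases $L$ would be a GJMS operator of order exceeding an even dimension, and these do not exist in general~\cite{GH}. Our main results are the following two theorems.

\begin{thm}\label{thm:general}
Fix $\gamma\notin\bN$ and let $(\oX^{n+1},g,\rho,m,1)$ be a $\gamma$-admissible smooth metric measure space with boundary $M$. There are natural conformally covariant boundary operators $B_{\gamma\pm\mu}\colon\mC^\gamma\to C^\infty(M)$, $\mu\in\mJ$, such that
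\begin{equation}\label{eq:Q}
\mQ(U,V)=\int_X V\,LU+\sum_{\mu\in\mJ}\oint_M B_{\gamma-\mu}(V)\,B_{\gamma+\mu}(U)
\end{equation}
is symmetric. Set $\mE(U)=\mQ(U,U)$ and call $f=(f_\mu)=(B_{\gamma-\mu}U)$ the Dirichlet data of $U$.

Suppose that $LU=0$ has no nonzero solution in $\mC^\gamma$ with $f=0$. Then each smooth $f$ is the Dirichlet data of a unique solution $U_f$. The map $\mB f=(B_{\gamma+\mu}U_f)$ is a formally self-adjoint, conformally covariant matrix of pseudodifferential operators, and $\mB_{\mu\nu}-\delta_{\mu\nu}c_\mu(1-\oDelta)^\mu$ has order less than $\mu+\nu$. For all $U\in\mC^\gamma$,
\begin{equation}\label{eq:general}
\mE(U)\ge\oint_M f\cdot\mB f+\Lambda\int_X\rho^{-2k}(U-U_f)^2,
\end{equation}
with the optimal constant
\[ \Lambda=\inf\Bigl\{\int_X V\,LV: V\in C_c^\infty(X),\ \int_X\rho^{-2k}V^2=1\Bigr\}\ne0 . \]
In particular, $\mE(U)\ge\oint f\cdot\mB f$ for all $U$ if and only if $\Lambda>0$, and then equality holds exactly when $LU=0$.
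\end{thm}

Integrals over $X$ use the measure $\rho^m\dvol_g$, and Section~\ref{sec:bg} explains the terminology. For $\gamma=k-\frac12$ the weight is trivial, $L$ is the usual GJMS operator, and \emph{every} compact Riemannian manifold with boundary is admissible. For other $\gamma$, admissibility is an evenness condition, as in~\cite{Case17}. Theorem~\ref{thm:integer} is the counterpart of Theorem~\ref{thm:general} for $\gamma\in\bN$, where $\mE(U)=\int_XU\,LU$.

\begin{thm}\label{thm:PE}
Fix $\gamma\in(0,n/2]$. Let $(X^{n+1},M^n,g_+)$ be a Poincar\'e--Einstein manifold, compactified by a geodesic defining function, and suppose that no $\lambda_\mu$ is an eigenvalue of $-\Delta_{g_+}$. Then
\begin{equation}\label{eq:PE}
\mE(U)\ge\sum_{\mu\in\mJ}c_\mu\oint_M f_\mu\,P_{2\mu}f_\mu\qquad\text{for all }U\in\mC^\gamma
\end{equation}
if and only if $p(\lambda)>0$ for every eigenvalue $\lambda$ of $-\Delta_{g_+}$. In that case the right-hand side is the infimum of $\mE$ among functions with Dirichlet data $f$. If $\gamma\notin\bN$, equality holds exactly when $LU=0$. If $\gamma$ is an odd integer, then~\eqref{eq:PE} holds with no assumption at all on the spectrum.
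\end{thm}

For example, $\gamma=1$ lies between the two ranges of~\cite{Case17}. There Theorem~\ref{thm:PE} says that the weighted Paneitz operator controls the conformal Laplacian of the boundary on every Poincar\'e--Einstein manifold:
\[ \int_X U\,L^1_{4,\phi}U\;r\dvol_g\ge2\oint_M f\,P_2f,\qquad f=U|_M . \]
Its flat model is a codimension two trace inequality (cf.\ \cite{EL}).

For nonintegral $\gamma<n/2$, the form of~\eqref{eq:PE} is due to~\cite{Case17,FLY}, and the idea of characterizing it by the positivity of $L$ goes back to~\cite{Case17}. Our criterion is not a lower bound on $\lambda_1(-\Delta_{g_+})$ in general: it says that each eigenvalue $\frac{n^2}{4}-\nu^2$ has an even number of elements of $\mJ$ below $\nu$. We show by examples that the hypothesis $\lambda_1>\frac{n^2}{4}-(2\lfloor\gamma\rfloor-\gamma)^2$, used in~\cite[Theorem~1.2]{Case17} and in the arXiv version of~\cite{FLY}, is not necessary when $1<\gamma<3/2$ and not sufficient when $\gamma>2$.

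The proofs have three steps. We first split the boundary jet of a function in a conformally invariant way. For $m\ne0$ this uses formal eigenfunctions, as in~\cite{Case17,FLY}. For $m=0$ we differentiate the ambient harmonic extension along the geodesic tangent to the normal tractor, an ambient variant of the constructions in~\cite{BG,GP}. Next, Green's formula is triangular in this splitting, and a single correction makes the Dirichlet form symmetric. Finally, we solve the Dirichlet problem in the $L^2$-space of $\rho^{-2}g$. Integer orders require a separate completion of the square.

This article is organized as follows. Section~\ref{sec:bg} contains background. In Section~\ref{sec:boundary} we construct the boundary operators. In Section~\ref{sec:asymptotics} we find the asymptotics of solutions. In Section~\ref{sec:inequality} we prove the energy inequalities, and in Section~\ref{sec:examples} we give the examples. Appendix~\ref{sec:appendix} computes the symbol of $\mB$.

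\section{Background}\label{sec:bg}

\subsection{Scattering theory}

A \emph{Poincar\'e--Einstein manifold} is a conformally compact manifold $(X^{n+1},g_+)$, $n\ge3$, with $\Ric=-ng_+$ and smooth conformal infinity $(M,[h])$. Each $h$ determines a geodesic defining function $r$, for which $r^2g_+=dr^2+h_r$ near $M$. By~\cite{CDLS,FG}, $h_r$ is polyhomogeneous and
\begin{equation}\label{eq:FG}
h_r=h_r^{\mathrm{ev}}+h_{\log}r^n\log r+h_{(n)}r^n+O(r^{n+1/2}).
\end{equation}
Here $h_r^{\mathrm{ev}}$ is an even polynomial of degree less than $n$ whose coefficients are natural tensors of $h$, and $h_{\log}$ is trace-free. If $n$ is odd, then $h_r$ is smooth and $h_{(n)}$ is trace-free. Write $\Delta_+=\Delta_{g_+}$. The spectrum of $-\Delta_+$ consists of $[n^2/4,\infty)$ and finitely many eigenvalues below $n^2/4$~\cite{MM}.

We use two facts from~\cite{GZ}. Let $0<\mu\le n/2$. If $\mu\notin\bN$ and $\lambda_\mu$ is not an eigenvalue, then each $f\in C^\infty(M)$ determines a unique solution
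\[ \mP_\mu f=r^{n/2-\mu}F+r^{n/2+\mu}G \]
of $-\Delta_+v=\lambda_\mu v$ with $F|_M=f$ and $F$ even modulo $o(r^{2\mu})$. One sets
\[ P_{2\mu}f=d_\mu G|_M,\qquad d_\mu=2^{2\mu}\Gamma(\mu)/\Gamma(-\mu). \]
If $\mu\in\bN$, then the GJMS operator $P_{2\mu}$ is the obstruction to an even solution. That is, there is an even polynomial $F$ with $F|_M=f$ and
\begin{equation}\label{eq:obstruction}
(-\Delta_+-\lambda_\mu)(r^{n/2-\mu}F)=\kappa_\mu r^{n/2+\mu}\bigl(P_{2\mu}f+o(1)\bigr),\quad \kappa_\mu=\frac{(-1)^{\mu-1}}{4^{\mu-1}\Gamma(\mu)^2}.
\end{equation}

\subsection{Smooth metric measure spaces}

Let $\oX^{n+1}$ be compact, with interior $X$, boundary $M$, and a collar with coordinates $(r,x)$. A tensor is \emph{regular} if it is smooth up to $M$ and, when $m\ne0$, extends smoothly to a tensor invariant under $r\mapsto-r$. Let $\mA^a$ be the space of $U\in C^\infty(X)$ with $(r\partial_r)^i\partial_x^JU=O(r^a)$ for all $i,J$. Set $\mR=\bigcup_{\eps>0}\mA^{2\gamma+\eps}$, and write $U\equiv V$ if $U-V\in\mR$.

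\begin{defn}
Let $g$ be a metric and $\rho$ a positive function on $X$. The space $(\oX,g,\rho,m,1)$ is \emph{$\gamma$-admissible} if, in some collar, $g\equiv g_0=dr^2+h_r$ and $\rho/r\equiv\rho_0$, where the metric $g_0$ and the function $\rho_0$ are regular and $\rho_0|_M=1$. The space $\mC^\gamma$ consists of all $U\in C^\infty(X)$ with
\[ U\equiv\sum_{\alpha\in\mI}r^\alpha U_\alpha,\qquad U_\alpha\in C^\infty(M),\qquad \mI=\{2j,\,2\gamma-2j:0\le j<k\}. \]
\end{defn}

If $\gamma\notin\bN$, then $\mI=\{\gamma\pm\mu:\mu\in\mJ\}$, and $\mJ$ has exactly one element in each interval $(i,i+1)$, $0\le i<k$. If $m=0$, then $\mI=\{0,\dots,2k-1\}$. By~\eqref{eq:FG}, geodesic compactifications of Poincar\'e--Einstein manifolds are admissible when $\gamma<n/2$, and when $\gamma=n/2\notin\bN$. Some evenness is needed when $m\ne0$. For instance, if $\frac12<\gamma<1$, $\rho=r$, and $M$ has nonzero mean curvature, then $L1$ grows like $r^{-1}$ and is not integrable.

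A \emph{conformal change} is $(g,\rho)\mapsto(e^{2\sigma}g,e^\sigma\rho)$ with $\sigma$ regular modulo $\mR$. It preserves admissibility and $\mC^\gamma$, because the new normal coordinates differ from the old ones by a regular diffeomorphism. For $\gamma\notin\bN$ one may also allow a term $\Phi r^{2\gamma}$ in $\sigma$, as in~\cite{Case17}. Then $e^\sigma$ still preserves $\mC^\gamma$, and everything below extends by taking conformal covariance as the definition.

For large integers $m$, restrict the GJMS operator~\cite{GJMS} of order $2k$ of
\begin{equation}\label{eq:warped}
(X\times S^m,\ g\oplus\rho^2d\theta^2)
\end{equation}
to functions on $X$. Its coefficients are rational in $m$, with poles only at integers. This defines $L$ for $m\notin\bZ$ (cf.\ \cite{CC,Khaitan}). For $m=0$ or $1$, $L$ is the GJMS operator of $X$ or of $X\times S^1$. The operator $L$ is formally self-adjoint~\cite{GZ} and conformally covariant. On the flat half space it is $(-T-\oDelta)^k$, where $T=\partial_r^2+mr^{-1}\partial_r$.

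Let $L^+$ be the operator of $(X,g_+,1,m,1)$, where $g_+=\rho^{-2}g$. It is a natural differential operator of $g_+$. We always use lower case letters for $u=\rho^{n/2-\gamma}U$, $v=\rho^{n/2-\gamma}V$. Conformal covariance gives
\[ L^+u=\rho^{n/2-\gamma+2k}LU,\qquad \int_XV\,LU=\int v\,L^+u\,\dvol_{g_+}. \]
Integrals of lower case functions are taken with respect to $\dvol_{g_+}$. By~\cite[Theorem~3.1]{CC} and~\cite{Gover},
\begin{equation}\label{eq:factor}
L^+=p(-\Delta_+)\qquad\text{if }\Ric(g_+)=-ng_+ .
\end{equation}

A \emph{$0$-operator} is a polynomial in $r\partial_r$ and $r\partial_x$ with variable coefficients.

\begin{lem}\label{lem:structure}
Let $\gamma\notin\bN$ and let $(\oX,g,\rho,m,1)$ be $\gamma$-admissible.
\begin{enumerate}
\item $L^+$ is a $0$-operator with coefficients smooth modulo $\mR$. Their values at $x\in M$ are those for the hyperbolic metric $r^{-2}(dr^2+h(x))$. Moreover, $L^+-p(-\Delta_+)$ has order less than $2k$ and coefficients in $\mA^\eps$ for some $\eps>0$.
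\item $L=L_0+r^{-2k}L_1$, where $L_1$ is a $0$-operator with coefficients in $\mR$. If $m=0$, then $L_0$ has smooth coefficients. If $m\ne0$, then $L_0$ is a sum of terms $\varphi\,T^i(r\partial_r)^l\partial_x^J$ with $\varphi$ regular and $2i+l+|J|\le2k$.
\item $L\mC^\gamma\subset r^{-2k}\mR$. In particular, $\int_XV\,LU$ converges on $\mC^\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
In the frame $r\partial_r,r\partial_x$, the coefficients of $L^+$ are universal polynomials in the components of $g_+^{\pm1}$ and their frame derivatives. These derivatives vanish at $r=0$. Together with~\eqref{eq:factor} for hyperbolic space, this gives (1). It also gives the decomposition in (2), with $L_0$ the operator of $(g_0,r\rho_0)$.

It remains to describe $L_0$ for $m\ne0$. The normal form ambient metric~\cite{FG} of~\eqref{eq:warped} for $(g_0,r\rho_0)$ is given by a family $g_\zeta\oplus (r\rho_\zeta)^2d\theta^2$. Each Taylor coefficient in $\zeta$ of $g_\zeta$ or $\rho_\zeta$ has the form $\sum q_i(m)\Theta_i$, with $q_i$ linearly independent rational functions and $\Theta_i$ independent of $m$. For large integers $m$, the metric~\eqref{eq:warped} extends smoothly and $O(m+1)$-invariantly across $r=0$, so this sum is regular. By linear independence each $\Theta_i$ is regular. Hence the Taylor coefficients are regular for our value of $m$.

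The recursion in~\cite{GJMS} writes $L_0$ as a sum of compositions of at most $k$ operators. Each is a Taylor coefficient in $\zeta$ of $\partial_\zeta\log w$ or of
\[ (r^mw)^{-1}\partial_a\bigl(r^mw\,g_\zeta^{ab}\partial_b\bigr),\qquad w=\rho_\zeta^m\sqrt{\det g_\zeta}. \]
The functions $w$, $g_\zeta^{rr}$, $g_\zeta^{ij}$ are even and $g_\zeta^{ri}$ is odd. So these operators have the form in (2) with $k=1$. Compositions keep this form, since $[T,r\partial_r]=2T$ and $[T,\varphi]=2(\varphi_r/r)r\partial_r+(T\varphi)$.

Finally, $T1=Tr^{1-m}=0$. Thus $L_0$ preserves the functions $F+r^{1-m}G$ with $F,G$ regular, which are bounded. Since $2k>2\gamma$, (3) follows.
\end{proof}

\section{The conformally covariant boundary operators}\label{sec:boundary}

In this section and the next, $\gamma\notin\bN$.

\subsection{Formal eigenfunctions}

Call $\Delta_+$ \emph{even} if its coefficients with respect to $r\partial_r,\partial_x$, and also $\rho/r$, are even in $r$ modulo $\mR$. This holds whenever $m\ne0$. It also holds in the two \emph{model cases}: the flat half space, and geodesic compactifications of Poincar\'e--Einstein manifolds with $\gamma\le n/2$. For the latter, use~\eqref{eq:FG} and
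\[ \Delta_+=(r\partial_r)^2-nr\partial_r+\tfrac12(r\partial_r\log\det h_r)\,r\partial_r+r^2\Delta_{h_r}. \]

Suppose $\Delta_+$ is even, and set $D=\rho^{\gamma-n/2}(-\Delta_+)\rho^{n/2-\gamma}$. Then
\[ D(r^\alpha f)\equiv\lambda(\alpha)r^\alpha f+r^{\alpha+2}(\text{even}),\qquad\lambda(\alpha)=\tfrac{n^2}4-(\gamma-\alpha)^2 . \]
For $\alpha\in\mI$ we have $\gamma-\alpha\notin\bZ$, so $\lambda(\alpha+2l)\ne\lambda(\alpha)$ for $l\in\bN$. Hence there is a function $E_\alpha f=r^\alpha(f+r^2f_2+\cdots)$, unique modulo $\mR$, with $DE_\alpha f\equiv\lambda(\alpha)E_\alpha f$. We represent it by a finite sum cut off in the collar. Each $U\in\mC^\gamma$ decomposes uniquely as
\begin{equation}\label{eq:decomp}
U\equiv\sum_{\alpha\in\mI}E_\alpha(e_\alpha U).
\end{equation}

The main result of this section is the following.

\begin{thm}\label{thm:boundary}
On $\gamma$-admissible spaces there are operators $B_\alpha\colon\mC^\gamma\to C^\infty(M)$, $\alpha\in\mI$, given by universal formulas in the jets of $g_0$ and $\rho_0$, such that:
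\begin{enumerate}
\item $B_\alpha U=a_\alpha U_\alpha+\sum_{\beta<\alpha}D_{\alpha\beta}U_\beta$, where $a_\alpha\ne0$ is a constant and $D_{\alpha\beta}$ is a differential operator on $M$ of order at most $\alpha-\beta$ whose terms of that order are as in the flat case;
\item under a conformal change, $\widehat B_\alpha U=e^{-(n/2-\gamma+\alpha)\sigma|_M}B_\alpha(e^{(n/2-\gamma)\sigma}U)$;
\item the form~\eqref{eq:Q} is symmetric;
\item in the model cases, $B_{\gamma-\mu}=e_{\gamma-\mu}$ and $B_{\gamma+\mu}=-2\mu p'(\lambda_\mu)e_{\gamma+\mu}$.
\end{enumerate}
\end{thm}

By (4) and the evaluation of Case's operators on asymptotic expansions~\cite[Sections~3--4]{Case17}, our energy agrees with his on Poincar\'e--Einstein manifolds when $\gamma<2$.

\subsection{Splitting the boundary jet}

\begin{lem}\label{lem:split}
There are operators $b_\alpha$ satisfying \textup{(1)} with $a_\alpha=1$, satisfying \textup{(2)}, and equal to $e_\alpha$ in the model cases.
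\end{lem}

\begin{proof}
If $m\ne0$, take $b_\alpha=e_\alpha$. Property (1) follows from the recursion. The function $\rho^{n/2-\gamma}E_\alpha f$ is characterized by its parity, its leading term, and an equation for $\Delta_+$. Since $g_+$ is unchanged by a conformal change, (2) follows.

Now let $m=0$. We may take $g=g_0$ and $U$ smooth, and extend both across $M$.

\emph{Step 1: definition.} Let $\tilde g=2\zeta\,dt^2+2t\,dt\,d\zeta+t^2g_\zeta$ be the ambient metric~\cite{FG}, with cone $\mG=\{\zeta=0\}$. The dilation field $Y=t\partial_t$ satisfies $\tilde\nabla Y=\mathrm{id}$, and $Q=|Y|^2=2\zeta t^2$. By~\cite{GJMS}, $U$ has an extension $\tilde U$, homogeneous of degree $w=\gamma-n/2$, with $\tilde\Delta\tilde U=O(Q^{k-1})$. It is unique modulo $Q^k$. Along $\mG|_M$ set
\[ N=t^{-1}\bigl(\partial_r-\tfrac1{2n}\tr_h(\partial_rh_r)\,Y\bigr). \]
This is the normal tractor of~\cite{BEG}. It is the unique inward unit normal to $\mG|_M$ whose second fundamental form, which descends to $TM$, is trace-free. So it does not depend on the choice of $g$ in its conformal class. For $0\le j<2k$, let $\tilde b_jU$ be the coefficient of $\tau^j$ in $\tilde U(\exp\tau N)$.

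Along this geodesic $Q(0)=Q'(0)=0$ and $Q''=2$. Thus $Q=\tau^2$, and the ambiguity of $\tilde U$ is $O(\tau^{2k})$. The metric $\tilde g$ is unique up to equivariant diffeomorphisms fixing $\mG$, to infinite order if $d=n+1$ is odd. If $d$ is even, then $2k\le d$ and $g_\zeta$ is determined modulo $\zeta^{d/2}$. This ambiguity does not affect $\tilde U$ modulo $Q^k$. It changes the Christoffel symbols along the curve by $O(\tau^{d-2})$, and so moves the geodesic by $O(\tau^d)$. Hence $\tilde b_j$ is well defined. As $N$ is homogeneous of degree $-1$, $\tilde b_jU$ is homogeneous of degree $w-j$, which is (2).

By construction, $\tilde b_j$ is natural, and by scaling each of its terms has $j$ derivatives in total on $g$ and $U$. This gives (1), with a universal constant $a_j$.

\emph{Step 2: the flat case.} The ambient space is $\bR^{n+1,1}\times\bR_y$ with $Q=q+y^2$, where $q$ is the Lorentzian quadratic form. The geodesics above are the lines $q=0$, $y=\tau$. The flat metric corresponds to a section of $\mG$ on which $y=r$ and $q=-r^2$.

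Let $\nu=\gamma-j\notin\bZ$. Let $F$ be the formal harmonic function on $\bR^{n+1,1}$, homogeneous of degree $\nu-n/2$, that extends $f\in C^\infty(\bR^n)$. Its restriction to $q=-1$ is a formal eigenfunction of $\Delta_+$, so $r^jF=E_jf$ on our section. Since $\tilde\Delta(q^iF)=4i(\nu+i)q^{i-1}F$, the function $F\sum_is_iy^{j-2i}q^i$ is harmonic when $s_0=1$ and
\[ 4i(\nu+i)s_i=-(j-2i+2)(j-2i+1)s_{i-1}. \]
On the geodesic this function equals $f\tau^j$. On the section it equals $C_jE_jf$, where, with $l=\lfloor j/2\rfloor$, the Chu--Vandermonde identity gives
\[ C_j=\sum_i(-1)^is_i={}_2F_1\bigl(-\tfrac j2,\tfrac{1-j}2;\nu+1;1\bigr)=\frac{(k-l)_l}{(\nu+1)_l}\ne0 . \]
Thus $\tilde b_iE_jf=\delta_{ij}C_j^{-1}f$. So $b_j'=C_j\tilde b_j$ has leading constant $1$, and equals $e_j$ in the flat case. If $\gamma>n/2$, take $b=b'$.

\emph{Step 3: normalization for $\gamma\le n/2$.} Given a metric $h$ on $M$, compute the matrix $C^h=(b_i'E_j)$ using the metric $g^h=dr^2+h_r^{\mathrm{ev}}$. It is a unitriangular matrix of natural differential operators on $(M,h)$, and it is the identity for flat $h$. For conformal metrics $h$, the metrics $r^{-2}g^h$ agree up to an even diffeomorphism fixing $M$, with relative error $O(r^n)$ for even $n$ and $O(r^{n+1})$ for odd $n$~\cite[Chapter~4]{FG}. This error lies in $\mR$, so $C^h$ is conformally covariant.

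On an arbitrary manifold with boundary, set $b=(C^h)^{-1}b'$ with $h=g|_{TM}$. Properties (1) and (2) persist. A geodesic compactification of a Poincar\'e--Einstein manifold has $g\equiv g^h$ if $2\gamma<n$, and so $b_iE_j=\delta_{ij}$. If $2\gamma=n$, there is the additional term $h_{(n)}r^n$. It does not affect $E_j$. By the derivative count it can enter $b'$ only through $\tr_hh_{(n)}$, which vanishes.
\end{proof}

\subsection{Green's formula}

Set $\omega(U,V)=\int_X(V\,LU-U\,LV)$. In the model cases, set
\[ W_\delta(u,v)=\oint_{r=\delta}(v\,r\partial_ru-u\,r\partial_rv)\,r^{-n}\dvol_{h_r}. \]
For a polynomial $s(\lambda)=\sum s_j\lambda^j$, repeated integration by parts gives
\begin{multline}\label{eq:green}
\int_{r>\delta}\bigl(v\,s(-\Delta_+)u-u\,s(-\Delta_+)v\bigr)\\=\sum_js_j\sum_{a+b=j-1}W_\delta\bigl((-\Delta_+)^au,(-\Delta_+)^bv\bigr).
\end{multline}

\begin{lem}\label{lem:model}
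In the model cases, $\omega(E_\alpha f,E_\beta f')=0$ unless $\alpha+\beta=2\gamma$, and
\[ \omega(E_{\gamma-\mu}f,E_{\gamma+\mu}f')=-2\mu p'(\lambda_\mu)\oint_Mff' . \]
\end{lem}

\begin{proof}
Apply~\eqref{eq:green} with $s=p$. Terms in $\mR$ contribute $o(1)$. So the right-hand side is $W_\delta(u,v)$ times the divided difference of $p$ at $\lambda(\alpha),\lambda(\beta)$, up to $o(1)$. Both numbers are roots of $p$, so the divided difference vanishes unless $\beta=\alpha$ or $\beta=2\gamma-\alpha$. If $\beta=\alpha$, then $W_\delta$ is $\delta^{2(\alpha-\gamma)}$ times an even polynomial, plus $o(1)$. It has no constant term, so the limit, which exists, is zero. If $(\alpha,\beta)=(\gamma-\mu,\gamma+\mu)$, then $W_\delta\to-2\mu\oint ff'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Integrate $\omega$ by parts over $\{r>\delta\}$. By Lemma~\ref{lem:structure}(1), the result is $\delta^{-2\gamma}$ times an integral over $\{r=\delta\}$ of terms $\varphi\,(D_1U)(D_2V)$. Here $\varphi$ is smooth modulo $\mR$, and $D_1,D_2$ are monomials in $r\partial_r,r\partial_x$. Insert the expansions of $U$ and $V$. Up to $o(1)$, we obtain a finite sum of powers $\delta^{\alpha+\beta+i-2\gamma}$ with integers $i\ge0$. The corresponding coefficient pairs $U_\alpha$ with $V_\beta$ using at most $i$ derivatives.

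The limit exists by Lemma~\ref{lem:structure}(3), so it is the constant term. Expressing the $U_\alpha$ through the $b_\alpha U$ gives
\[ \omega(U,V)=\sum_{\alpha+\beta\le2\gamma}\oint_Mb_\alpha U\;A_{\alpha\beta}\,b_\beta V , \]
with natural differential operators $A_{\alpha\beta}$ of order at most $2\gamma-\alpha-\beta$. The terms of that order involve only the boundary values of the coefficients of $L^+$, so they are as in the flat case. In particular, $A_{\gamma-\mu,\gamma+\mu}=-2\mu p'(\lambda_\mu)\ne0$ by Lemma~\ref{lem:model}.

The $b_\alpha U$ can be prescribed freely, so $\omega$ determines the $A_{\alpha\beta}$. Since $\omega$ is skew and conformally invariant, $A_{\alpha\beta}^*=-A_{\beta\alpha}$ and each $A_{\alpha\beta}$ is conformally covariant. Set $A_{\alpha\beta}=0$ if $\alpha+\beta>2\gamma$. For $\alpha<\gamma$, define
\[ B_\alpha=b_\alpha,\qquad B_{2\gamma-\alpha}=\sum_{\beta>\gamma}A_{\alpha\beta}b_\beta+\frac12\sum_{\beta<\gamma}A_{\alpha\beta}b_\beta . \]
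Properties (1) and (2) are inherited from $b$ and $A$. As $A_{\alpha\beta}=0$ when both indices exceed $\gamma$, skew-symmetry gives
\[ \omega(U,V)=\sum_{\alpha<\gamma}\oint_M\bigl(B_\alpha U\,B_{2\gamma-\alpha}V-B_\alpha V\,B_{2\gamma-\alpha}U\bigr). \]
This is (3). Lemmas~\ref{lem:split} and~\ref{lem:model} give (4).
\end{proof}

\section{Asymptotics of solutions}\label{sec:asymptotics}

Let $\mC_0^\gamma\subset\mC^\gamma$ be the subspace with zero Dirichlet data. By Theorem~\ref{thm:boundary}(1), it is defined by $U_\alpha=0$ for $\alpha<\gamma$. Let $H^j$ denote the Sobolev spaces of $g_+$, a metric of bounded geometry. If $V\in\mC_0^\gamma$, then $v\in H^j$ for every $j$. The next lemma is a converse, proved in the spirit of~\cite{Mazzeo}.

\begin{lem}\label{lem:regularity}
The operator $L^+$ is self-adjoint on $H^{2k}$ and bounded below, and its essential spectrum lies in $(0,\infty)$. If $v\in L^2$ and $L^+v\in\rho^{n/2-\gamma}\mR$, then $V\in\mC_0^\gamma$.
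\end{lem}

\begin{proof}
Since $-\Delta_+r^{n/2}=(n^2/4+o(1))r^{n/2}$, the essential spectrum of $-\Delta_+$ lies in $[n^2/4,\infty)$. There $p$ is positive and increasing. By Lemma~\ref{lem:structure}(1), $L^+$ is a symmetric, relatively compact perturbation of $p(-\Delta_+)$. This proves the first claim.

There is a nonnegative $\chi\in C_c^\infty(X)$ with $L^++\chi$ invertible. Otherwise, letting $\chi$ increase locally uniformly to $\infty$, we would get unit vectors $v_j\rightharpoonup0$ with $\int v_jL^+v_j\le0$. This contradicts the first claim.

Elliptic regularity gives $v\in H^j$ for all $j$, and $\varphi=(L^++\chi)v\in\rho^{n/2-\gamma}\mR$. Take vector fields $Z_1,\dots,Z_l$ on $M$, cut off in the collar. Let $\Phi_t$, $t\in\bR^l$, be the composition of their flows. The conjugates $L_t$ of $L^++\chi$ by $\Phi_t^*$ form a smooth family of invertible operators $H^{j+2k}\to H^j$. Also $\Phi_t^*\varphi$ is smooth in $t$ with values in $H^j$. Hence so is $\Phi_t^*v=L_t^{-1}\Phi_t^*\varphi$, and $Z_1\cdots Z_lv\in H^j$ for all $j$. The Sobolev embedding in the variables $(\log r,x)$ now gives $v\in\mA^{n/2}$.

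Suppose that $v=v_1+v_2$, where $v_1$ is a cut-off sum of terms $r^{n/2+\mu}\psi_\mu(x)$ and $v_2\in\mA^a$ with $n/2\le a\le n/2+\gamma$. By Lemma~\ref{lem:structure}(3), $L^+v_2\in\mA^{n/2+\gamma+\eps}$. By Lemma~\ref{lem:structure}(1), it follows that
\[ \prod_{\mu\in\mJ}\bigl(\mu^2-(r\partial_r-n/2)^2\bigr)v_2\in\mA^{a+\eps}, \]
with $\eps>0$ independent of $a$. This ordinary differential operator has the simple indicial roots $n/2\pm\mu$. Choose $a'\in(a+\eps/2,a+\eps)$ that is not a root. Integration shows that, modulo $\mA^{a'}$, $v_2$ is a sum of terms $r^{n/2+\mu}\psi(x)$ with $\psi$ smooth. Move these terms into $v_1$. After finitely many steps $a>n/2+\gamma$, and so $V\in\mC_0^\gamma$.
\end{proof}

\begin{prop}\label{prop:extension}
Under the assumptions of Theorem~\ref{thm:PE} with $\gamma\notin\bN$, the function $U=r^{\gamma-n/2}\sum_\mu\mP_\mu f_\mu$ lies in $\mC^\gamma$ and satisfies
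\[ LU=0,\qquad B_{\gamma-\mu}U=f_\mu,\qquad B_{\gamma+\mu}U=c_\mu P_{2\mu}f_\mu . \]
\end{prop}

\begin{proof}
The equation $LU=0$ follows from~\eqref{eq:factor}. Write $\mP_\mu f_\mu=r^{n/2-\gamma}E_{\gamma-\mu}f_\mu+v$ with $v\in L^2$. Lemma~\ref{lem:regularity} gives $V\in\mC_0^\gamma$. Since $(D-\lambda_\mu)V\equiv0$, the only component of $V$ in~\eqref{eq:decomp} is $E_{\gamma+\mu}$. Its coefficient is $d_\mu^{-1}P_{2\mu}f_\mu$ by definition. By Theorem~\ref{thm:boundary}(4), it remains to check that
\begin{equation}\label{eq:constant}
-2\mu p'(\lambda_\mu)/d_\mu=c_\mu .
\end{equation}
Both $-p'(\lambda_\mu)$ and $d_\mu$ have sign $(-1)^{\lfloor\mu\rfloor+1}$. For $\mu=|\gamma-2j|$ we have $p'(\lambda_\mu)=\prod_{l\ne j}4(j-l)(\gamma-j-l)$. The reflection formula for $\Gamma$ then gives~\eqref{eq:constant}.
\end{proof}

\section{The energy inequality}\label{sec:inequality}

\subsection{The case $\gamma\notin\bN$}

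We first decide when the energy is bounded below, allowing $L$ to have a kernel. Note that $\Lambda$ is the bottom of the spectrum of $L^+$. By Lemma~\ref{lem:regularity}, $K=\{V\in\mC_0^\gamma:LV=0\}$ corresponds to the $L^2$-kernel of $L^+$.

\begin{prop}\label{prop:bounded}
Fix smooth Dirichlet data $f$. There is a solution $U_f\in\mC^\gamma$ of $LU=0$ with data $f$ if and only if
\begin{equation}\label{eq:compatible}
\sum_\mu\oint_Mf_\mu\,B_{\gamma+\mu}V=0\qquad\text{for all }V\in K .
\end{equation}
The energy is bounded below on functions with data $f$ if and only if~\eqref{eq:compatible} holds and $\Lambda\ge0$.
\end{prop}

\begin{proof}
Choose $U\in\mC^\gamma$ with data $f$. Then $L^+u\in\rho^{n/2-\gamma}\mR\subset L^2$. For $V\in K$, the symmetry of $\mQ$ gives
\[ \int v\,L^+u=\mQ(U,V)=\mQ(V,U)=\sum_\mu\oint_Mf_\mu\,B_{\gamma+\mu}V . \]
So the Fredholm alternative and Lemma~\ref{lem:regularity} prove the first claim.

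For $V\in\mC_0^\gamma$ and $t\in\bR$ we have
\begin{equation}\label{eq:expand}
\mE(U+tV)=\mE(U)+2t\int v\,L^+u+t^2\int v\,L^+v .
\end{equation}
This is unbounded below for a suitable $V\in C_c^\infty(X)$ if $\Lambda<0$, and for a suitable $V\in K$ if~\eqref{eq:compatible} fails. If neither happens, take $U=U_f$ in~\eqref{eq:expand} to see that $U_f$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The boundary operators are those of Theorem~\ref{thm:boundary}. By assumption $K=0$. So $L^+$ is invertible, $\Lambda\ne0$, and $U_f$ exists and is unique. We have $\mQ(U_f,U_{f'})=\oint f'\cdot\mB f$, so $\mB$ is formally self-adjoint. It is conformally covariant because $L$ and the $B_\alpha$ are. Its symbol is computed in Appendix~\ref{sec:appendix}.

With $V=U-U_f$, equation~\eqref{eq:expand} gives
\[ \mE(U)=\oint_Mf\cdot\mB f+\int v\,L^+v . \]
Since $\int v^2=\int_X\rho^{-2k}V^2$, this proves~\eqref{eq:general} and the statement about equality. Taking $U\in C_c^\infty(X)$ shows that $\Lambda$ is optimal.
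\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PE} for $\gamma\notin\bN$]
By~\eqref{eq:factor}, $K=0$ and $\Lambda$ is the minimum of $p$ on the spectrum of $-\Delta_+$. Also $p>0$ on $[n^2/4,\infty)$. By Proposition~\ref{prop:extension}, $\mB$ is diagonal with entries $c_\mu P_{2\mu}$. Now apply Theorem~\ref{thm:general}.
\end{proof}

\subsection{The case $\gamma\in\bN$}

Now $m=1$, $k=\gamma+1$, and $\mI=\{0,2,\dots,2\gamma\}$. The roots $\lambda_\mu$ of $p$ are double:
\[ p(\lambda)=(\lambda-\tfrac{n^2}4)^\iota s(\lambda)^2,\qquad s(\lambda)=\prod_{\mu\in\mJ}(\lambda-\lambda_\mu), \]
where $\iota=0$ for odd $\gamma$ and $\iota=1$ for even $\gamma$.

The operator $\Delta_+$ is even on admissible spaces and in the model cases. The recursion for $E_\alpha$ is unobstructed if $\alpha\ge\gamma$. For $\alpha=\gamma-\mu$ it is obstructed only at order $r^{\gamma+\mu}$. Hence~\eqref{eq:decomp} still defines conformally covariant operators $e_\alpha$ for $\alpha<\gamma$. We set $f_\mu=B_{\gamma-\mu}U=e_{\gamma-\mu}U$ and $\mE(U)=\int_XU\,LU$.

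\begin{proof}[Proof of Theorem~\ref{thm:PE} for $\gamma\in\bN$]
Set the coefficient of $r^{\gamma+\mu}$ in $E_{\gamma-\mu}f$ equal to zero. By~\eqref{eq:obstruction}, we can continue the recursion so that
\[ (D-\lambda_\mu)E_{\gamma-\mu}f\equiv\kappa_\mu E_{\gamma+\mu}P_{2\mu}f . \]
Then~\eqref{eq:decomp} holds and shows that $p(D)U\in\mR$, so $\mE(U)$ converges. Set $z=s(-\Delta_+)u$ and $y=(-\Delta_+-n^2/4)^\iota z$. Then $z=O(r^{n/2})$, and $z=O(r^{n/2+1})$ unless $\gamma$ is even and $e_\gamma U\ne0$. Moreover,
\[ r^{\gamma-n/2}y\equiv\sum_\mu(-\mu^2)^\iota s'(\lambda_\mu)\kappa_\mu\,E_{\gamma+\mu}P_{2\mu}f_\mu . \]

Apply~\eqref{eq:green} to $s$, $u$ and $y$. Since $y=O(r^{n/2+1})$, every term of size $O(r^{n/2})$ in $(-\Delta_+)^au$ contributes $o(1)$. So we may discard the components $E_\alpha$, $\alpha\ge\gamma$, of $U$, and treat each $E_{\gamma-\mu}f_\mu$ as an eigenfunction. As in Lemma~\ref{lem:model}, $E_{\gamma-\mu}$ pairs only with $E_{\gamma+\mu}$, with the factor $-2\mu s'(\lambda_\mu)$. The left-hand side of~\eqref{eq:green} tends to $\int yz-\mE(U)$. Expanding $s'(\lambda_\mu)$ shows that $2\mu(-\mu^2)^\iota s'(\lambda_\mu)^2\kappa_\mu=c_\mu$. Therefore
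\begin{equation}\label{eq:square}
\mE(U)=\sum_\mu c_\mu\oint_Mf_\mu\,P_{2\mu}f_\mu+\int z\,\bigl(-\Delta_+-\tfrac{n^2}4\bigr)^\iota z .
\end{equation}
No spectral assumption has been used so far. For odd $\gamma$ the last term is $\int z^2$, which proves~\eqref{eq:PE}.

Let $\gamma$ be even. Then $p\le0$ below $n^2/4$, so the spectral condition says that there are no eigenvalues. Assume this, so that $-\Delta_+\ge n^2/4$. Let $\chi_j=\chi(-\log r/j)$, where $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Then
\[ 0\le\int\chi_jz\,\bigl(-\Delta_+-\tfrac{n^2}4\bigr)(\chi_jz)=\int\chi_j^2\,yz+\int|d\chi_j|^2z^2 . \]
The last integral is $O(1/j)$ because $z=O(r^{n/2})$. Hence $\int yz\ge0$, which proves~\eqref{eq:PE}.

Conversely, suppose that $p(\lambda)<0$ for some eigenvalue. Approximating its eigenfunction gives $U\in C_c^\infty(X)$ with $\mE(U)<0$, so~\eqref{eq:PE} fails.

Finally, given $f$, choose $U$ with data $f$ and, if $\gamma$ is even, with $e_\gamma U=0$. Then $z\in H^2$. Since $s(-\Delta_+)$ is invertible, it maps $C_c^\infty(X)$ onto a dense subspace of $H^2$. Changing $U$ on a compact set therefore makes the last term of~\eqref{eq:square} arbitrarily small. This identifies the infimum.
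\end{proof}

We now drop the Einstein condition. Suppose that $g$ and $\rho/r$ are themselves regular. Collapsing the circles over $M$ in~\eqref{eq:warped} gives a closed Riemannian manifold $Z^{n+2}$, and $L$ is its GJMS operator. Thus $\mE$ extends to the space $H$ of $S^1$-invariant functions in $W^{k,2}(Z)$, where it satisfies G\aa rding's inequality. By the trace theorem in codimension two, the Dirichlet data define a bounded surjection $b\colon H\to\bigoplus_\mu W^{\mu,2}(M)$.

\begin{thm}\label{thm:integer}
In this setting, suppose that $\mE$ is nondegenerate on $\ker b$. Then each $f$ has a unique extension $U_f\in H$ that is $\mE$-orthogonal to $\ker b$, and $\mE(U_f)=\oint f\cdot\mB f$ for an operator $\mB$ with the properties stated in Theorem~\ref{thm:general}. The inequality $\mE(U)\ge\oint f\cdot\mB f$ holds on $H$ if and only if $\mE$ is positive on $\ker b$. In that case equality holds exactly for $U=U_f$.
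\end{thm}

\begin{proof}
The Fredholm alternative gives $U_f$, and $\mE(U)=\mE(U_f)+\mE(U-U_f)$. This defines a symmetric, conformally covariant operator $\mB$ and proves everything except the statement about its symbol.

Extend $b$ to all functions on $Z$ by averaging over $S^1$. Then $LU_f=b^*\mB f$ as distributions. If $G$ is a parametrix for $L$, it follows that $f-bGb^*\mB f$ is smooth. The matrix $bGb^*$ is pseudodifferential on $M$. Its principal symbol is obtained by integrating over the conormal variables, and equals
\[ \frac1{2\pi}\int_{\bR^2}\frac{\sigma_\alpha(\xi,\tau)\,\sigma_\beta(\xi,\tau)}{(|\xi|^2+|\tau|^2)^k}\,d\tau,\qquad\alpha,\beta<\gamma . \]
Here $\sigma_\alpha$ is the flat symbol of $e_\alpha$, a polynomial in $|\tau|^2$ of exact degree $\alpha/2$. The integral converges because $\alpha+\beta+2<2k$. It is the Gram matrix of independent functions, so it is invertible.

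Thus $\mB$ differs from a symmetric parametrix of $bGb^*$ by an operator mapping $\bigoplus W^{\mu,2}$ into smooth functions. By symmetry and interpolation, this difference is smoothing. The inverse of the Gram matrix is the minimal energy at frequency $\xi$ in the flat model. The preceding proof, applied to functions $e^{ix\cdot\xi}U(r)$, shows that this minimum is $\sum c_\mu|\xi|^{2\mu}|f_\mu|^2$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $(\Sigma^l,g_\Sigma)$ be closed, with $\Ric=-(l-1)g_\Sigma$ and $l<n$. Then
\[ g_+=dt^2+\sinh^2t\,d\theta^2+\cosh^2t\,g_\Sigma \]
is a Poincar\'e--Einstein metric on $\bR^{n+1-l}\times\Sigma$. Direct differentiation shows that $\cosh^{1-l}t$ is an eigenfunction of $-\Delta_+$ with eigenvalue $(l-1)(n-l+1)$. If $l-1>n/2$, it is positive and in $L^2$, and so this eigenvalue is $\lambda_1$.

\begin{prop}
Consider the condition $\lambda_1(-\Delta_+)>\frac{n^2}4-(2\lfloor\gamma\rfloor-\gamma)^2$.
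\begin{enumerate}
\item For each nonintegral $\gamma>2$, it does not imply~\eqref{eq:PE}.
\item For each $\gamma\in(1,3/2)$, it is not implied by~\eqref{eq:PE}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $n>2\gamma$ even, $l=n/2+2$, and $\Sigma$ hyperbolic. Then $\lambda_1=n^2/4-1$. The condition holds because $2\lfloor\gamma\rfloor-\gamma>1$. Exactly one element of $\mJ$ is less than $1$, so $p(\lambda_1)<0$. Hence $\mE(U)<0$ for some $U\in C_c^\infty(X)$, whereas the boundary terms vanish.

(2) Take $n=7$ and $l=6$. Let $\Sigma$ be the product of three Bolza surfaces, scaled to curvature $-5$. At curvature $-1$ the Bolza surface has first positive eigenvalue greater than $3.8$~\cite{Jenni}. So all positive eigenvalues $\eta$ of $\Sigma$ exceed $6$. On the mode with angular frequency $j\ge0$ and $\Sigma$-eigenvalue $\eta$, the operator $-\Delta_+$ is unitarily equivalent to
\[ \frac{49}4-\partial_t^2+\frac{j^2-1/4}{\sinh^2t}-\frac{6-\eta}{\cosh^2t}. \]
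For $\eta>6$ this is at least $49/4$ by Hardy's inequality. For $\eta=0$ it is the Jacobi operator with parameters $(j,5/2)$. Its eigenvalues are $49/4-\nu^2$, where $\nu=3/2-j-2i>0$ and $i\ge0$ is an integer~\cite{Koornwinder}. So the eigenvalues of $-\Delta_+$ correspond to $\nu=1/2$ and $\nu=3/2$.

Since $\frac12<2-\gamma<\gamma<\frac32$, the polynomial $p$ is positive at both eigenvalues, and~\eqref{eq:PE} holds by Theorem~\ref{thm:PE}. However, $\lambda_1=\frac{49}4-\frac94<\frac{49}4-(2-\gamma)^2$.
\end{proof}

\appendix
\section{The symbol of the Dirichlet-to-Neumann operator}\label{sec:appendix}

We complete the proof of Theorem~\ref{thm:general} by adapting the standard construction of Poisson operators~\cite{BdM}. Fix $0<\eps<\min\{1,1+m\}$ such that the coefficients of $L_1$ lie in $\mA^{2\gamma+\eps}$. We use two Fr\'echet spaces of functions of $z>0$, rapidly decreasing with all derivatives at infinity. Near $z=0$, elements of $\mS$ have the form $\sum_{\alpha\in\mI}s_\alpha z^\alpha+\mA^{2\gamma+\eps}$, and elements of $\mT$ lie in $\mA^{2\gamma-2k+\eps}$. Let $B_\alpha^0\colon\mS\to\mathbb C$ be the flat boundary operators at a unit frequency.

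The model problem
\begin{equation}\label{eq:ODE}
\mS\ni a\mapsto\bigl((1-T)^ka,\ (B_\alpha^0a)_{\alpha<\gamma}\bigr)\in\mT\oplus\mathbb C^k
\end{equation}
is an isomorphism. Indeed, \eqref{eq:factor} gives
\[ z^{2k-\gamma}(1-T)^kz^\gamma=\prod_{\mu\in\mJ}\bigl(z^2+\mu^2-(z\partial_z)^2\bigr). \]
Each factor is positive and invertible on $L^2(dz/z)$, and its inverse preserves rapid decay. The last step of Lemma~\ref{lem:regularity} gives the expansion at $z=0$. This solves the problem with zero Dirichlet data, uniquely. The remaining data are realized by the Bessel functions
\[ a_\mu=2^{1-\mu}\Gamma(\mu)^{-1}z^\gamma K_\mu(z). \]
Their expansions, Theorem~\ref{thm:boundary}(4), and~\eqref{eq:constant} give $B^0_{\gamma-\nu}a_\mu=\delta_{\mu\nu}$ and $B^0_{\gamma+\nu}a_\mu=\delta_{\mu\nu}c_\mu$.

In a chart, let $\ell(x,\xi)$ be smooth, positive, and equal to $|\xi|_h$ for large $\xi$. For a symbol $a\in S^s_{1,0}(\mS)$ with values in $\mS$, set
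\[ \Op(a)f(r,x)=(2\pi)^{-n}\int e^{ix\cdot\xi}\,a(x,\xi)(\ell r)\,\hat f(\xi)\,d\xi . \]
On symbols, $T$ acts as $\ell^2T$, $r\partial_r$ acts as $z\partial_z$, and $\partial_x$ acts as $i\xi+\partial_x+(\partial_x\log\ell)z\partial_z$. When $m=0$, $\partial_r$ acts as $\ell\partial_z$. A smooth coefficient $\varphi(r,x)$ acts as $\varphi(0,x)$ modulo one order lower. The term $r^{-2k}L_1$ maps $S^s(\mS)$ to $S^{s+2k-2\gamma-\eps}(\mT)$. Hence Lemma~\ref{lem:structure} gives
\[ L\Op(a)=\Op\bigl(\ell^{2k}(1-T)^ka+a'\bigr),\qquad a'\in S^{s+2k-\eps}(\mT). \]
By Theorem~\ref{thm:boundary}(1), $B_\alpha\Op(a)$ is pseudodifferential, with symbol $\ell^\alpha B_\alpha^0a$ modulo $S^{s+\alpha-1}$.

To extend the datum $f_\mu$, start with the symbol $\ell^{\mu-\gamma}a_\mu$. Remove the interior and Dirichlet errors successively using~\eqref{eq:ODE}. Each correction lowers their order by $\eps$. Sum asymptotically and patch with a partition of unity; the commutators with cutoffs have order $-\infty$. After correcting the remaining smoothing error in the Dirichlet data, we obtain an operator $\mathsf K$ with three properties:
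\begin{itemize}
\item $\mathsf Kf\in\mC^\gamma$ has Dirichlet data $f$;
\item $L\mathsf K$ maps distributions continuously into $\mA^{2\gamma-2k+\eps}$;
\item the $(\nu,\mu)$ entry of $(B_{\gamma+\nu}\mathsf K)$ is pseudodifferential, with symbol $\delta_{\mu\nu}c_\mu\ell^{2\mu}$ modulo $S^{\mu+\nu-\eps}$.
\end{itemize}

Finally, $V=\mathsf Kf-U_f$ is the solution in $\mC_0^\gamma$ of $LV=L\mathsf Kf$. For all smooth $f'$, the symmetry of $\mQ$ gives
\[ \sum_\nu\oint_Mf'_\nu\,B_{\gamma+\nu}V=-\int_XU_{f'}\,LV . \]
By the closed graph theorem, the map $LV\mapsto(B_{\gamma+\nu}V)$ is therefore continuous from $\mA^{2\gamma-2k+\eps}$ to $C^\infty(M)^k$. Hence $\mB-(B_{\gamma+\nu}\mathsf K)$ is smoothing, and $\mB$ has the stated symbol.\qed

\end{document}
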